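# Light-Front and Equal-Time Quantisation of $\phi^4_2$ Are Not Equivalent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Light-front quantisation describes a relativistic field by an explicit Hamiltonian on a Fock space with trivial vacuum. For the $\phi^4$ model in two dimensions it agrees with ordinary quantisation to all orders of perturbation theory, after a shift of the bare mass. It has been conjectured that the agreement is exact throughout the symmetric phase, for a suitable choice of bare parameters. We disprove this conjecture. Sufficiently close to the critical point, no choice of light-front mass and coupling reproduces the two-point function of the $\phi^4_2$ field. Tuning the mass with the cutoff does not help, and the light-front propagators do not have the Ising scaling limit. The results hold for conformal truncation and for discretised light-cone quantisation.

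## 1 Introduction

Following Dirac [Di49], one may quantise a field on a light-like line instead of a line of constant time. All momenta along this line are positive, so no particles can be created from the vacuum. The result is a mass operator on Fock space that can be diagonalised numerically in infinite volume. The basic question is whether it describes the same theory as equal-time quantisation.

The standard test case is the interaction $g\phi^4/4!$ in two dimensions. Burkardt [Bu93] showed diagrammatically that the two perturbation series agree if the squared bare masses are related by
$$m^2_{\rm LF}=m^2_{\rm ET}+\tfrac g2\langle{:}\phi^2{:}\rangle. \tag{1.1}$$
At strong coupling the light-front Hamiltonian has been studied with discretised momenta [HV87, JSV26] and with polynomial bases [BCH16, AGKKW17]. These computations indicate a critical point, which has been identified with the Ising transition of the equal-time model.

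However, a numerical evaluation of (1.1) shows that this map turns around inside the symmetric phase [FKKVW18, FKW18]. Fitzpatrick, Katz and Walters concluded that (1.1) has to be replaced by another matching. About the two quantisations they write:

> We argue that they are nevertheless the same theory nonperturbatively. ([FKW18])

This is also the view taken in recent work, see e.g. [Ti26]. We know of no earlier proof or disproof.

In this article we show that no such matching exists near the critical point. The obstruction is an order relation. The light-front propagator decreases with the bare mass at every Euclidean momentum, whereas any two near-critical propagators of the $\phi^4_2$ field cross.

Such crossing is familiar from the scaling theory of Fisher and Langer [FL68], where it comes from the singularity of the specific heat. We make no assumption on critical exponents and prove directly what is needed. The Aizenman–Graham inequality [AG83] bounds the critical specific heat from below by exactly the value at which (1.1) turns around. We then exclude equality, using the Schwinger–Dyson equations and a regularity estimate that is uniform up to the critical point.

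## 2 The Model

We begin with the equal-time theory in its Euclidean form. Fix $g>0$ and let
$$P(\phi)=\tfrac{t-1}{2}\phi^2+\tfrac{g}{24}\phi^4,\qquad t\in\mathbb R .$$
Let $C_s$ be the kernel of $(s-\Delta)^{-1}$ on $\mathbb R^2$ and put $C=C_1$. Wick ordering always refers to $C$. For a square $\Lambda$, weight the Gaussian measure with covariance $(1-\Delta^{\rm Dir}_\Lambda)^{-1}$ by $Z_\Lambda^{-1}\exp(-\int_\Lambda{:}P(\phi){:})$. We use the following classical facts.

**(F1)** The moments of this measure are limits of those of ferromagnetic lattice $\phi^4$ models. They decrease with $t$. As $\Lambda\uparrow\mathbb R^2$ they increase to the moments of an even, Euclidean invariant, reflection positive state $\langle\cdot\rangle_t$ [GRS75, GJ87].

**(F2)** In this state the Wick powers in $P$ and its derivatives are $L^2$-limits of their mollified versions, and Gaussian integration by parts is valid. For $j\le3$, locally uniformly in $t$,
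$$\log\langle e^{{:}\phi^j{:}(u)}\rangle_t\le K(\|u\|_1+\|u\|_4^4),$$
see [GJ87, Ch. 12] and [FS77].

**(F3)** The free energy $f(t,g)=-\lim|\Lambda|^{-1}\log Z_\Lambda$ exists, and the state is tangent to it [GRS76, FS77]. That is, with $a(t)=\langle{:}\phi^2{:}\rangle_t$ and $a_4(t)=\langle{:}\phi^4{:}\rangle_t$,
$$f(\tilde t,\tilde g)\le f(t,g)+\tfrac12a(t)(\tilde t-t)+\tfrac1{24}a_4(t)(\tilde g-g)\qquad(\tilde t\in\mathbb R,\ \tilde g>0).$$

**(F4)** Let $\Gamma_t(x)=\langle\phi(x)\phi(0)\rangle_t$ and $\chi_t=\int\Gamma_t$. For large $t$ the function $\Gamma_t$ decays exponentially, and the critical point $t_c=\inf\{t:\chi_t<\infty\}$ is finite [GJS75, GJ87].

For $t>t_c$ we have the Källén–Lehmann representation $\Gamma_t=\int C_s\,d\rho_t(s)$, with a positive measure $\rho_t$ on $(0,\infty)$. We write Fourier transforms of radial functions in the variable $z=p^2$, so that $\hat\Gamma_t(z)=\int(s+z)^{-1}d\rho_t(s)$. Burkardt's mass (1.1) is
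$$\mu_{\rm B}(t)=t+\tfrac g2a(t).$$

We turn to the light-front theory. Let $\Sigma_n=\{\xi\in(0,1]^n:\sum\xi_i=1\}$, with the measure $d\xi_1\cdots d\xi_{n-1}$. The Hilbert space at total momentum one is $\bigoplus_{n\ge1}L^2_{\rm sym}(\Sigma_n)$. Its first summand is spanned by a unit vector $e$, the state created from the vacuum by the field. Let $T$ be multiplication by $\sum_i\xi_i^{-1}$, so that $T\ge1$, and put
$$(A_j\psi)(\xi_1,\xi_2,\dots)=\int_{\eta_1+\dots+\eta_j=\xi_1}\frac{\psi(\eta_1,\dots,\eta_j,\xi_2,\dots)}{\sqrt{\eta_1\cdots\eta_j}}\,d\eta_1\cdots d\eta_{j-1}.$$
The squared mass operator with squared bare mass $\mu$ and coupling $\gamma$ is given by the form $q_{\mu,\gamma}(\psi)=\mu\langle\psi,T\psi\rangle+\gamma V(\psi)$, where
$$V(\psi)=\frac1{4\pi}\sum_n\Big[\frac{n(n-1)}4\|A_2\psi_n\|^2+\frac{n\sqrt{(n+1)(n+2)}}3\,{\rm Re}\int_{\Sigma_n}\frac{\overline{\psi_n}\,A_3\psi_{n+2}}{\sqrt{\xi_1}}\Big],$$
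see [BCH16, (2.11)]. All integrals converge on the space $\mathcal D$ of finite-particle vectors for which $\psi_n/\sqrt{\xi_1\cdots\xi_n}$ is a polynomial.

## 3 Assumptions and Theorems

We first state the property of the equal-time theory that we need. It confirms the turning point found numerically in [FKW18], and it is proved in Section 4.4.

**Proposition 3.1.** *There is an interval $I=(t_c,t_c+\varepsilon)$, with $\varepsilon>0$ depending only on $g$, on which $\mu_{\rm B}$ is strictly decreasing. For $t'<t$ in $I$, the difference $\hat\Gamma_{t'}(z)-\hat\Gamma_t(z)$ is positive for small $z$ and negative for large $z$. For each $t\in I$ there is $\tilde t>t$ with $\mu_{\rm B}(\tilde t)=\mu_{\rm B}(t)$ and $\Gamma_{\tilde t}\ne\Gamma_t$.*

On the light front we admit both regularisations in common use.

**Condition 3.2.** The trial spaces $\mathcal D_R$, $R\in\mathbb N$, are of one of the following types.

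1. *Basis truncation.* They are increasing subspaces that contain $e$ and have union $\mathcal D$. This includes conformal truncation, truncation of the particle number, and the choice $\mathcal D_R=\mathcal D$.
2. *Discretised light-cone quantisation.* All momenta are restricted to $\{1/R,2/R,\dots,1\}$, integrals are replaced by Riemann sums, and $\mathcal D_R$ is the whole resulting space.

For $z>0$ the light-front propagator is
$$F^R_{\mu,\gamma}(z)=\sup_{\psi\in\mathcal D_R}\big\{2\,{\rm Re}\langle e,\psi\rangle-q_{\mu,\gamma}(\psi)-z\|\psi\|^2\big\}. \tag{3.1}$$
If $M_R^2$ is the matrix of the form on a finite-dimensional $\mathcal D_R$, this equals $\langle e,(M_R^2+z)^{-1}e\rangle$ whenever $M_R^2+z>0$. It is infinite if $M_R^2+z$ has a negative eigenvalue. For a non-negative closable form on $\mathcal D_R=\mathcal D$, it is the same matrix element for the operator associated with the closure.

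Finally, let $G_M(x)=M^{1/4}G_1(Mx)$ be the spin correlation of the Ising scaling limit above the critical temperature, with mass $M$. It is positive, integrable and continuous away from $0$. By [WMTB76, MTW77],
$$G_1(x)=c_0|x|^{-1/4}\big(1+O(|x|\log|x|)\big)\qquad(x\to0). \tag{3.2}$$

Our main result is the following. It is proved in Section 4.5.

**Theorem 3.3.** *Fix trial spaces satisfying Condition 3.2. All limits below are taken as $R\to\infty$, pointwise in $z>0$.*

*(a) Fix any sequence $\gamma_R>0$, for instance $\gamma_R=g$. There is at most one $t\in I$ for which some sequence $\mu_R$ gives $F^R_{\mu_R,\gamma_R}\to\hat\Gamma_t$.*

*(b) There are at most two $t\in I$ for which some pair $\mu\in\mathbb R$, $\gamma>0$ gives $F^R_{\mu,\gamma}\to\hat\Gamma_t$.*

*(c) Fix any positive sequences $\gamma_R,Z_R,\lambda_R$. There is at most one $M>0$ for which some sequence $\mu_R$ gives $Z_RF^R_{\mu_R,\gamma_R}(\lambda_Rz)\to\hat G_M(z)$.*

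*In particular, for all $t>t_c$ sufficiently close to $t_c$, the two-point function of $\phi^4_2$ is obtained neither as in (a) nor as in (b).*

**Remark 3.4.** No regularity of the matching of parameters is assumed. Part (c) excludes Ising scaling of the propagator $F$ without cutoff. Indeed, suppose that $m^{7/4}F_{\mu(m),g}(m^2z)$ tended to a positive multiple of $\hat G_1(z)$ as $m\to0$, for some function $\mu(m)$. Then the choice $m=M/R$ would produce every $\hat G_M$ with the same $Z_R$ and $\lambda_R$.

## 4 Comparing the Two Theories

The letter $K$ denotes constants that depend only on $g$. Identities are stated for all $t>t_c$, and uniform estimates for $t\in(t_c,t_c+1]$.

### 4.1 Schwinger–Dyson Equations and Sum Rules

For even $n$ let $S_n^t(x_1,\dots,x_n)=\langle{:}\phi(x_1)\cdots\phi(x_n){:}\rangle_t$.

**Lemma 4.1.** *For even $n\ge2$ the function $S_n^t$ is continuous and $|S_n^t|\le(K_0n^2)^n$, with $K_0=K_0(g)\ge1$. As distributions in $x_1$,*
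$$(1-\Delta_{x_1})S_n^t=-\sum_{\substack{E\subset\{2,\dots,n\}\\|E|\le3}}\ \prod_{i\in E}C(x_1-x_i)\ \Big\langle{:}P^{(|E|+1)}(\phi(x_1))\prod_{i\ge2,\,i\notin E}\phi(x_i){:}\Big\rangle_t. \tag{4.1}$$

*Proof.* Integrating all $n$ fields by parts gives
$$S_n^t=\sum_\pi(-1)^{|\pi|}\Big\langle\prod_{E\in\pi}{:}P^{(|E|)}(\phi){:}\Big(\prod_{i\in E}C(\cdot-x_i)\Big)\Big\rangle_t,$$
where $\pi$ runs over the partitions of $\{1,\dots,n\}$ into blocks of size at most four. The test functions are bounded in $L^1\cap L^4$ and depend continuously on the $x_i$ in that space. By (F2), each factor $X$ satisfies $\langle e^{|X|}\rangle_t\le K$. Hölder's inequality gives continuity and bounds each of the at most $n!$ terms by $Kn!$. Integrating only $\phi(x_1)$ by parts and applying Wick's theorem gives (4.1). ∎

Each expectation in (4.1) is a combination of at most two functions $S_m^t$ with $m\le n+2$. Write $S^t(x)=S_2^t(x,0)=\Gamma_t(x)-C(x)$ and $W^t(x)=S_4^t(x,0,0,0)$. These functions are radial, with $S^t(0)=a(t)$ and $W^t(0)=a_4(t)$. The cases $n=2$ and $n=4$ of (4.1) give
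$$\Delta S^t=tS^t+(\mu_{\rm B}(t)-1)C+\tfrac g6W^t,\qquad \Delta W^t=gC^3+O(1+C^2). \tag{4.2}$$

**Lemma 4.2.** *We have $\mu_{\rm B}(t)\ge e^{-4\pi a(t)}$. The function $Y_t(z)=z^2\hat\Gamma_t(z)-z+\mu_{\rm B}(t)$ tends to zero as $z\to\infty$, and*
$$\int_0^\infty Y_t(z)e^{-rz}dz\sim\frac{g^2}{96\pi^2}\log^3\frac1r\qquad(r\downarrow0). \tag{4.3}$$

*Proof.* The difference $C_s-C$ has the sign of $-\log s$. Its modulus is largest at the origin, where it equals $|\log s|/4\pi$. Let $\nu$ be a positive measure for which $\int C_s\,d\nu$ is finite away from $0$. Then $C(x)^{-1}\int C_s(x)\,d\nu$ tends to the total mass of $\nu$ as $x\to0$. This follows from dominated convergence if the mass is finite, and from Fatou's lemma otherwise.

By (4.2), away from $0$ we have $\Gamma_t=C+O(1)$ and $\Delta\Gamma_t=\mu_{\rm B}C+O(1)$. Therefore
$$\int d\rho_t=1,\qquad\int s\,d\rho_t=\mu_{\rm B}(t),\qquad a(t)=-\frac1{4\pi}\int\log s\,d\rho_t .$$
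Jensen's inequality gives the first claim. Moreover $Y_t(z)=\int s^2(s+z)^{-1}d\rho_t$, which tends to zero.

Finally, $Y_t$ is the Fourier transform of the integrable function $\int s^2C_s\,d\rho_t$. Away from $0$ this function equals $\Delta^2\Gamma_t=\frac{g^2}6C^3+O(1+C^2)$. Pairing it with the heat kernel at time $r$ gives
$$\frac1{4\pi}\int_0^\infty Y_t(z)e^{-rz}dz\sim\frac{g^2}6\Big(\frac1{4\pi}\log\frac1r\Big)^3.\qquad∎$$

In particular $\mu_{\rm B}\ge\mu_0>0$ on $(t_c,t_c+1]$.

For $t_c<t'<t\le t_c+1$ we put $h=t-t'$ and introduce the difference quotients
$$\beta_n=\frac{S_n^{t'}-S_n^t}{h},\qquad\beta=\frac{\Gamma_{t'}-\Gamma_t}h=\beta_2(\cdot,0),\qquad\omega=\beta_4(\cdot,0,0,0).$$
By (F1) we have $\beta\ge0$. Equation (4.2) implies
$$\Delta\beta=U-\vartheta C,\qquad U=t'\beta-S^t+\tfrac g6\omega,\qquad\vartheta=\frac{\mu_{\rm B}(t)-\mu_{\rm B}(t')}h=1-\tfrac g2\beta(0). \tag{4.4}$$

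**Lemma 4.3.** *We have $U(0)\le-t'\beta(0)-a(t)+\vartheta/2\pi$.*

*Proof.* Let $\lambda>0$ and $d=(\log\lambda)/4\pi$. Rescaling lengths and restoring the Wick ordering with respect to $C$ gives the usual covariance relation
$$\lambda f(t,g)=f(t_\lambda,\lambda g)-f(\lambda,0)+\lambda\big(\tfrac{t-1}2d+\tfrac g8d^2\big),\qquad t_\lambda=\lambda\big(t+\tfrac g2d\big),$$
where $f(\lambda,0)=(\lambda-1-\lambda\log\lambda)/8\pi$. Hence the function
$$\lambda\mapsto f(t_\lambda,\lambda g)-\tfrac12a(t)t_\lambda-\tfrac1{24}a_4(t)\lambda g$$
is smooth. By (F3) it has a maximum at $\lambda=1$. Its derivative vanishes there, which means that
$$f(t,g)=\tfrac t2a(t)+\tfrac g{24}a_4(t)+\tfrac1{8\pi}(\mu_{\rm B}(t)-1).$$
Using (F3) once more,
$$\frac{a(t)}2\le\frac{f(t,g)-f(t',g)}h=\frac{a(t)}2-\frac{t'}2\beta(0)-\frac g{24}\omega(0)+\frac{\vartheta}{8\pi}.$$
Thus $\frac g6\omega(0)\le-2t'\beta(0)+\vartheta/2\pi$. Insert this into the definition of $U$. ∎

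### 4.2 Correlation Inequalities

Consider the lattice approximation with spacing $\alpha$ in a square $\Lambda$. Here $\int$ stands for $\alpha^2\sum$, and juxtaposition of kernels denotes their composition. We write $\langle X;X'\rangle$ for a covariance, so that $-\partial_t\langle X\rangle=\frac12\int\langle X;\phi_p^2\rangle\,dp$.

The first inequality below is a form of the Simon–Lieb inequality [Si80, Li80], compare also [DMPS26]. The second is the Aizenman–Graham inequality [AG83], in which the precise constant matters to us. We derive all three by the random current method of [Ai82].

**Lemma 4.4.** *The following inequalities hold on the lattice. In (4.5) the parameters $t'\le t$ may depend on the site, and in (4.7) the number $n\ge4$ is even.*
$$\Gamma_{t'}\le\Gamma_t+\Gamma_t(t-t')\Gamma_{t'}, \tag{4.5}$$
$$2\Gamma(x,w)\Gamma(y,w)\le\langle\phi_x\phi_y;\phi_w^2\rangle+\frac g2\int\langle\phi_x\phi_y;\phi_p^2\rangle\,\Gamma(p,w)^2\,dp, \tag{4.6}$$
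$$\Big\langle\prod_{i=1}^n\phi_{x_i};\phi_p^2\Big\rangle\le2\sum_{k<l}\Gamma(x_k,x_l)\Big\langle\prod_{i\ne k,l}\phi_{x_i};\phi_p^2\Big\rangle. \tag{4.7}$$

*Proof.* We first consider a finite Ising ferromagnet with couplings $J_{uv}$, and abbreviate $\langle\sigma_i\sigma_j\rangle$ by $\langle ij\rangle$. A current $\mathbf n$ has weight $w(\mathbf n)=\prod J_{uv}^{\mathbf n_{uv}}/\mathbf n_{uv}!$, and $\partial\mathbf n$ is its set of vertices of odd degree. Put
$$[A,A';\mathcal E]=Z^{-2}\sum_{\partial\mathbf n=A,\ \partial\mathbf n'=A'}w(\mathbf n)w(\mathbf n')\,\mathbf 1[\mathbf n+\mathbf n'\in\mathcal E].$$
Lists of sources are read modulo two. Connections $\leftrightarrow$ and clusters refer to $\mathbf n+\mathbf n'$. We use two standard rules.

* *Switching.* On the event $k\leftrightarrow l$, the pair $kl$ may be added to both $A$ and $A'$. In particular $\langle\sigma_A;\sigma_u\sigma_v\rangle=[Auv,\emptyset;u\not\leftrightarrow v]$. The rule remains valid if $\mathbf n'$ lives on a subgraph and connections are taken in that subgraph [ADS15].
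* *Conditioning.* Fix the cluster $X$ of some vertex. If a current has no sources outside $X$, adding two sources $k,l\notin X$ to it multiplies the sum by $\langle kl\rangle_{X^c}\le\langle kl\rangle$. Here $\langle\cdot\rangle_{X^c}$ refers to the model with all edges touching $X$ removed.

*First inequality.* Let $J^0\le J$, and regard $J-J^0$ as additional parallel edges. Let $\mathbf n'$ live on the $J^0$-graph. By switching, $\langle ij\rangle-\langle ij\rangle_{J^0}$ is the normalised sum over $\partial\mathbf n=ij$, $\partial\mathbf n'=\emptyset$, restricted to $i\not\leftrightarrow j$ in that graph. By parity, some additional edge $uv$ with $\mathbf n_{uv}\ge1$ leaves the cluster of $i$ at $u$. Lower $\mathbf n_{uv}$ by one, at the cost of a factor at most $(J-J^0)_{uv}$, and switch $iu$. With a sum over ordered pairs, this gives
$$\langle ij\rangle\le\langle ij\rangle_{J^0}+\sum_{u,v}\langle iu\rangle_{J^0}(J-J^0)_{uv}\langle vj\rangle. \tag{4.8}$$

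*Second inequality.* In the product $\langle ik\rangle\langle jl\rangle$, decompose $\langle ik\rangle=[ik,\emptyset]$ according to the cluster $X$ of $i$. By switching, the clusters containing $j$ contribute $\langle ij\rangle\langle jk\rangle\langle jl\rangle$. If $j\notin X$, then (4.8) gives
$$\langle jl\rangle\le\langle jl\rangle_{X^c}+\sum_{u\in X,\,v\notin X}\langle jv\rangle_{X^c}J_{uv}\langle ul\rangle.$$
By conditioning, the first term contributes at most $[ijkl,\emptyset;j\leftrightarrow l\not\leftrightarrow k]$. The coefficient of $J_{uv}\langle ul\rangle$ is
$$[ikjv,\emptyset;\ i\leftrightarrow k\leftrightarrow u\not\leftrightarrow v\leftrightarrow j].$$
Switch $uk$ and condition on the cluster of $v$. This bounds the coefficient by $\langle uk\rangle[ijuv,\emptyset;j\leftrightarrow v\not\leftrightarrow u]$.

Now add the same estimate with $i$ and $j$ exchanged. The corresponding events are disjoint by parity, so
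$$\begin{aligned}\langle ik\rangle\langle jl\rangle+\langle jk\rangle\langle il\rangle\le{}&\langle ij;kl\rangle+\sum_{u,v}J_{uv}\langle ij;uv\rangle\langle uk\rangle\langle ul\rangle\\&+\langle ij\rangle\big(\langle ik\rangle\langle il\rangle+\langle jk\rangle\langle jl\rangle\big).\end{aligned} \tag{4.9}$$

*Third inequality.* Let $A=(i_1,\dots,i_n)$. The sources $Auv$ are paired by paths. Since $n\ge4$, we have $i_k\leftrightarrow i_l$ for some $k<l$. If $u\not\leftrightarrow v$, this pair lies outside the cluster of $u$ or outside that of $v$. In either case, switch $i_ki_l$ and condition on that cluster. We obtain
$$\langle\sigma_A;\sigma_u\sigma_v\rangle\le2\sum_{k<l}\langle i_ki_l\rangle\Big\langle\prod_{m\ne k,l}\sigma_{i_m};\sigma_u\sigma_v\Big\rangle. \tag{4.10}$$

*Passage to $\phi^4$.* We use the construction of Simon and Griffiths [SG73]. Replace $\phi_x$ by $c_N\sum_{m=1}^N\sigma_{x,m}$, where $N^3c_N^4=2/(g\alpha^2)$. Spins in the same block have coupling $J_N=N^{-1}-c_N^2(\alpha^2t+\text{const})$, and spins in neighbouring blocks have coupling $c_N^2$. All moments converge as $N\to\infty$. Summing (4.8) and (4.10) over blocks gives (4.5) and (4.7).

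In (4.9), sum $i,j,k,l$ over the blocks $x,y,w,w$ and multiply by $c_N^4$. By symmetry, $\langle\sigma_u\phi_w\rangle=\Gamma(p,w)/(Nc_N)$ for $u$ in the block $p$. Pairs $u,v$ in one block therefore give the last term of (4.6), because $J_N/(N^2c_N^4)\to g\alpha^2/2$. Pairs in different blocks, and the last line of (4.9), contribute $O((Nc_N)^{-2})=O(N^{-1/2})$. ∎

To remove the lattice we use that, in a fixed square,
$$\sup_x\|\Gamma^{\Lambda,\alpha}(x,\cdot)-\Gamma^\Lambda(x,\cdot)\|_2\to0\qquad(\alpha\to0). \tag{4.11}$$
To see this, integrate by parts once. This gives $\Gamma^{\Lambda,\alpha}=C^{\Lambda,\alpha}(1-Q^\alpha)$ with $Q^\alpha(x,y)=\langle{:}P'(\phi_x){:}\,\phi_y\rangle$. The densities of the lattice measures are uniformly bounded in $L^2$ [GRS75], so by hypercontractivity the operators $Q^\alpha$ are uniformly bounded on $L^2(\Lambda)$. The free kernels $C^{\Lambda,\alpha}$ satisfy (4.11). Since $\Gamma^{\Lambda,\alpha}$ is symmetric, it is therefore precompact in the norm of (4.11) as $\alpha\to0$, and (F1) identifies the limit. The limit $\Lambda\uparrow\mathbb R^2$ is then taken by monotone convergence.

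**Lemma 4.5.** *As $t\downarrow t_c$, uniformly in $t'\in(t_c,t)$ and $|x|\le1$,*
$$\beta(x)\ge\frac2g-o(1).$$

*Proof.* Let $B_t=\int\Gamma_t^2$. It is finite for $t>t_c$, because $\hat\Gamma_t(z)\le\min(\chi_t,1/z)$. We first show, by the classical argument, that $\chi_t$ and $B_t$ diverge at $t_c$.

If $h\chi_t<1$, then (4.5) gives $\sup_x\int\Gamma^\Lambda_{t-h}(x,y)dy\le\chi_t/(1-h\chi_t)$ for every $\Lambda$. Hence $\chi_t\ge(t-t_c)^{-1}$.

Next fix $t_1$ such that $\Gamma_{t_1}$ decays exponentially, and put $\theta=t_1-t_c$. For $t\in(t_c,t_1)$ let $\tau$ equal $t$ on $\{|x|\le L\}$ and $t_1$ elsewhere. On the lattice, (4.5), its transpose and $\Gamma_\tau\le\Gamma_t$ give
$$\Gamma_t\le\Gamma_\tau+\theta\,\Gamma_\tau\mathbf 1_{|x|>L}\Gamma_t,\qquad\Gamma_\tau\le\Gamma_{t_1}+\theta\,\Gamma_t\mathbf 1_{|x|\le L}\Gamma_{t_1}.$$
Insert the second bound into the first and pass to the limit. With $\Gamma_*=\sup_{t>t_c}\Gamma_t$ we obtain
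$$\chi_t\le\int k_L+\theta\chi_t\int_{|x|>L}k_L,\qquad k_L=\Gamma_{t_1}+\theta\,(\mathbf 1_{|x|\le L}\Gamma_*)*\Gamma_{t_1}.$$
Suppose that $B_t$ is bounded, so that $\Gamma_*\in L^2$. The average of $\int_{|x|>L}k_L$ over $L\in[r,2r]$ is at most
$$\int_{|x|>r}\Gamma_{t_1}+\frac\theta r\int_{|x|\le2r}\Gamma_*\ \int|y|\,\Gamma_{t_1}(y)\,dy.$$
This tends to zero as $r\to\infty$, since $\Gamma_*\in L^2(\mathbb R^2)$. For a suitable $L$ we get $\chi_t\le2\int k_L$ for all $t\in(t_c,t_1)$, a contradiction. By monotonicity, $B_t\to\infty$.

Now integrate (4.6) over $w$. This gives
$$(\Gamma\Gamma)(x,y)\le-\partial_t\Gamma(x,y)\Big(1+\frac g2\sup_p\|\Gamma(p,\cdot)\|_2^2\Big).$$
Divide by the bracket, integrate over the parameter, and use (4.11) and Fatou's lemma. In infinite volume we arrive at
$$\beta(x)\ge\frac1h\int_{t'}^t\frac{(\Gamma_s*\Gamma_s)(x)}{1+gB_s/2}\,ds.$$
Let $|x|\le1$ and $\delta\in(0,1)$. Splitting the Fourier integral at $|p|=\delta$ gives $(\Gamma_s*\Gamma_s)(x)\ge(1-\delta^2)B_s-K\delta^{-2}$. Since $B_s\ge B_t\to\infty$ and $\delta$ is arbitrary, the claim follows. ∎

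### 4.3 Regularity of the Difference Quotients

Lemma 4.1 only bounds $\beta_n$ by a multiple of $1/h$. We now bound $\beta_4$ in terms of $\beta$. The equations (4.1) do not close, but (4.7) allows us to lose only a logarithm at each level of the hierarchy.

For $\kappa\ge3$ let
$$\|u\|_\kappa=\sup|u(x_1,\dots,x_n)|\,e^{-\kappa\,{\rm diam}\{x_1,\dots,x_n\}},\qquad b=1+\|\beta_2\|_\kappa<\infty.$$

**Lemma 4.6.** *With $K$ independent of $t$, $t'$ and $\kappa$,*
$$\|\beta_4\|_\kappa\le Kb\log^4\kappa,\qquad\|\nabla\beta_2\|_\kappa+\|\nabla\beta_4\|_\kappa\le Kb\,\kappa\log^6\kappa.$$

*Proof.* For even $n\ge2$ put
$$N_n=b^{-1}\max_{m\le n}\|\beta_m\|_\kappa+(K_0n^2)^n,\qquad\ell_n=\log(\kappa N_n).$$

*Gradient estimate.* Take difference quotients in (4.1). There are at most $n^3$ terms. Each is bounded by $KbN_{n+2}e^{\kappa\,{\rm diam}}$, times a product of at most three factors $C(x_1-x_i)$. A non-empty product of this kind is bounded in $L^3(dx_1)$.

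Write $\beta_n=C_{4\kappa^2}*(4\kappa^2-\Delta)\beta_n$ in the variable $x_1$. The function $|\nabla C_{4\kappa^2}(x)|e^{\kappa|x|}$ has $L^1$-norm at most $K/\kappa$ and $L^{3/2}$-norm at most $K$. By Hölder's inequality and symmetry,
$$\|\nabla_{x_i}\beta_n\|_\kappa\le K\kappa n^3bN_{n+2}. \tag{4.12}$$

*Mollified estimate.* Let $D_n$ be the difference quotient of the ordinary $n$-point function, so that $D_0=0$ and $D_2=\beta_2$. Integrate (4.7) over $p$ and over the parameter, and pass to the limit. As distributions, for $n\ge4$,
$$0\le D_n\le2\sum_{k<l}\Gamma_{t'}(x_k-x_l)\,D_{n-2}\big((x_i)_{i\ne k,l}\big).$$
Let a superscript $\delta$ denote convolution in each variable with a non-negative mollifier of radius $\delta\le1/\kappa$. The mollified kernels $C$ and $\Gamma_{t'}$ are at most $K\log(1/\delta)$. Iteration gives
$$\|D_n^\delta\|_\kappa\le Kb\,\big(Kn^2\log(1/\delta)\big)^{n/2-1}.$$
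The expansion of a Wick product into ordinary products has at most $n^{2j}$ terms with $j$ contractions. Hence
$$\|\beta_n^\delta\|_\kappa\le b\,\big(Kn^2\log(1/\delta)\big)^n. \tag{4.13}$$

*Downward induction.* The bounds (4.12) and (4.13) imply
$$N_n\le\big(Kn^2\log(1/\delta)\big)^n+K\delta\kappa n^4N_{n+2}.$$
Choose $\delta=1/(\kappa N_{n+2}^2)$ and note that $N_{n+2}\ge n^4$. Then
$$N_n\le(K_1n^2\ell_{n+2})^n \tag{4.14}$$
for some $K_1=K_1(g)\ge1$. Fix $A\ge1$ so large that $1+n+n\log(4K_1An^4)\le An^2$ for all $n\ge2$.

We claim that $\ell_n\le An^2\log\kappa$ for all even $n\ge2$. For large $n$, depending on $h$, this follows from $N_n\le(1+2/h)(K_0n^2)^n$. If the claim holds for $n+2$, then (4.14) gives
$$\ell_n\le\log\kappa+n\log(4K_1An^4\log\kappa)\le An^2\log\kappa.$$
This proves the claim. By (4.14), $N_4\le K\log^4\kappa$ and $N_6\le K\log^6\kappa$. Together with (4.12) this yields the lemma. ∎

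### 4.4 The Turning Point: Proof of Proposition 3.1

Since $\beta$ is radial, (4.4) integrates to
$$\beta(r)=\beta(0)+\int_0^rs\log\frac rs\,\big(U(s)-\vartheta C(s)\big)\,ds. \tag{4.15}$$
By Lemma 4.6, $|U(s)|\le Kb\,e^{\kappa s}\log^4\kappa$. We also have $|\vartheta|\le K(1+\beta(0))$ and $s\log(r/s)\le r-s$. It follows that
$$b\le K(1+\beta(0))+K\kappa^{-2}(\log\kappa)^4\,b.$$
Fix $\kappa=\kappa(g)$ so large that the last term is at most $b/2$. Then $b\le K(1+\beta(0))$.

Suppose that $\mu_{\rm B}$ is not strictly decreasing on any interval $(t_c,t_c+\varepsilon)$. Then there is a sequence of pairs $t'<t$ with $t\to t_c$ and $\vartheta\ge0$, that is, $\beta(0)\le2/g$. By Lemma 4.5, $\beta(0)\to2/g$ and $\vartheta\to0$ along this sequence.

In particular $b$ stays bounded. Lemma 4.6 shows that $\beta$ and $\omega$ are uniformly Lipschitz on the unit disc. The same holds for $S^t$ by (4.2), and hence for $U$. Lemma 4.3 gives
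$$U(0)\le-\tfrac2g\mu_{\rm B}(t)+o(1)\le-\tfrac2g\mu_0+o(1).$$
So (4.15) implies, for $r\le1$,
$$\beta(r)\le\frac2g-\frac{\mu_0}{2g}r^2+Kr^3+o(1).$$
For a small fixed $r>0$ this contradicts Lemma 4.5. Thus the interval $I$ exists.

Let $t'<t$ be in $I$. By Lemma 4.2,
$$\lim_{z\to\infty}z^2\big(\hat\Gamma_{t'}(z)-\hat\Gamma_t(z)\big)=\mu_{\rm B}(t)-\mu_{\rm B}(t')<0.$$
In particular $\Gamma_{t'}\ne\Gamma_t$. Since $\Gamma_{t'}\ge\Gamma_t$, we get $\chi_{t'}>\chi_t$, so the difference is positive for small $z$.

Finally, (4.5) gives $0\le a(t')-a(t)\le(t-t')B_{t'}$ for all $t>t'>t_c$, so $\mu_{\rm B}$ is continuous. Lemma 4.2 gives $\mu_{\rm B}+\frac g{8\pi}\log\mu_{\rm B}\ge t$, so $\mu_{\rm B}\to\infty$ as $t\to\infty$. The intermediate value theorem provides $\tilde t$. As $\tilde t\neq t$, we have $a(\tilde t)\ne a(t)$ and hence $\Gamma_{\tilde t}\ne\Gamma_t$. ∎

### 4.5 Inequivalence: Proof of Theorem 3.3

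Since $T\ge0$, the propagator (3.1) is non-increasing in $\mu$ for every $z$. Given two sequences $\mu_R$ and $\mu_R'$, one of them lies below the other along a subsequence. Hence *two limits that differ only in the choice of the masses are pointwise ordered*.

*Proof of (a).* By Proposition 3.1, the functions $\hat\Gamma_t$ and $\hat\Gamma_{t'}$ are not ordered for distinct $t,t'\in I$. ∎

*Proof of (c).* Suppose that $M\ne M'$ both occur. Then $G_M-G_{M'}$ has a Fourier transform of constant sign. By (3.2), this integrable function extends continuously to the origin with value zero. Its Fourier transform therefore has integral zero, and so it vanishes. This contradicts $\hat G_M(0)=M^{-7/4}\hat G_1(0)$. ∎

For part (b) we show that the propagator determines the coupling.

**Lemma 4.7.** *Let $\gamma>0$ and suppose that $q_{\mu,\gamma}\ge\delta T$ on $\mathcal D_R$, for some $\delta>0$ and all large $R$. If $F^R_{\mu,\gamma}\to\hat\Gamma_t$, then $\mu=\mu_{\rm B}(t)$ and $\gamma=g$.*

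*Proof.* For a basis truncation the limit is the supremum over $\mathcal D$, so we may assume that $\mathcal D_R=\mathcal D$.

The form $V$ couples $e$ only to the three-particle sector, through the function $v=\frac{\sqrt6}{24\pi}(\xi_1\xi_2\xi_3)^{-1/2}$. Optimising in (3.1) first over the component orthogonal to $e$ gives $F^R_{\mu,\gamma}(z)=(z+\mu-\Pi_R(z))^{-1}$, where
$$\Pi_R(z)=\sup_{\psi\perp e}\Big\{2\gamma\,{\rm Re}\int_{\Sigma_3}v\psi_3-q_{\mu,\gamma}(\psi)-z\|\psi\|^2\Big\}.$$
On three-particle vectors the Cauchy–Schwarz inequality gives $\|A_2\psi_3\|^2\le\langle\psi_3,T\psi_3\rangle$, and hence $q_{\mu,\gamma}\le(\mu+\gamma)T$. We use these vectors for a lower bound on $\Pi_R$, and the hypothesis for an upper bound. In the continuum case they are dense in the form domain of $T$ on $L^2_{\rm sym}(\Sigma_3)$. Completing the square, we find that $\Pi=\lim\Pi_R$ satisfies
$$\gamma^2H_{\mu+\gamma}(z)\le\Pi(z)\le\gamma^2H_\delta(z),\qquad H_s(z)=\int_{\Sigma_3}\frac{v^2}{sT+z}.$$
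In the discretised case the Riemann sums converge to $H_s$. Indeed, the integrand is continuous on the closed simplex except at its corners, where it is bounded by a multiple of the inverse distance.

For the measure $(\xi_1\xi_2\xi_3)^{-1}d\xi$, the set $\{T\le L\}$ has mass asymptotic to $3\log^2L$, with one contribution $\log^2L$ from each corner. Hence $H_s(z)\sim\log^2z/(32\pi^2z)$ as $z\to\infty$, for every $s>0$. Consequently
$$Y_t(z)=\mu_{\rm B}(t)-\mu+(1+o(1))\frac{\gamma^2\log^2z}{32\pi^2z}.$$
Lemma 4.2 first gives $\mu=\mu_{\rm B}(t)$. The integral in (4.3) is then asymptotic to $\frac{\gamma^2}{96\pi^2}\log^3(1/r)$, so $\gamma=g$. ∎

*Proof of (b).* Let $\mu_*$ be the infimum of all $\mu$ such that $q_{\mu,1}\ge0$ on $\mathcal D_R$ for large $R$. Suppose that $F^R_{\mu,\gamma}\to\hat\Gamma_t$ with $t\in I$. For each $z>0$ the supremum (3.1) is finite for large $R$, and then $q_{\mu+z,\gamma}\ge q_{\mu,\gamma}+z\ge0$. Hence $\mu\ge\gamma\mu_*$.

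If $\mu>\gamma\mu_*$, then Lemma 4.7 applies and gives $\gamma=g$. By (a), this happens for at most one $t\in I$.

Suppose that $t$ and $t'$ in $I$ are both obtained from pairs with $\mu=\gamma\mu_*$. Definition (3.1) gives $F^R_{\gamma\mu_*,\gamma}(z)=\gamma^{-1}F^R_{\mu_*,1}(z/\gamma)$. Therefore $\hat\Gamma_{t'}(z)=\lambda\hat\Gamma_t(\lambda z)$ for some $\lambda>0$, and so $Y_{t'}(z)=\lambda^{-1}Y_t(\lambda z)$. Now (4.3) forces $\lambda=1$, and Proposition 3.1 gives $t'=t$. So this case also occurs for at most one $t\in I$. ∎

The last assertion of the theorem follows by shrinking $I$ so as to exclude the finitely many exceptional points.

## 5 Concluding Remarks

Theorem 3.3 concerns exact limits. It gives no lower bound on the size of the discrepancy, and is therefore compatible with the approximate agreement found at finite truncation in [AGKKW17, FKW18]. It also leaves the perturbative equivalence untouched. We have not located the turning point of $\mu_{\rm B}$, and we make no claim about weak coupling.

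Lemma 4.7 shows that (1.1) is exact whenever a light-front theory with $q_{\mu,\gamma}\ge\delta T$ has the right propagator, because both sides are the first moment of the spectral measure. The turning point is thus not a defect of the formula that a better matching could remove. By Proposition 3.1, the formula assigns one and the same form $q_{\mu,g}$ to two different equal-time theories. A light-front description of the critical region therefore needs data beyond the bare mass and coupling. One candidate is a boundary condition at vanishing momentum fractions, which would select a different self-adjoint realisation. We do not know whether such a realisation exists.
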